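\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Morth}{M^{\perp_n}}
\newcommand{\orthM}{{}^{\perp_n}M}
\newcommand{\cs}[2]{\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}}

\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
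\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A uniform construction of $(n,d)$-representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $1\leq n\leq d$ we write down a representation-directed algebra of global dimension $d$ which has an $n$-cluster tilting module. Vaso obtained such algebras when $n$ is odd, when $d$ is even and when $d\geq 2n$, by gluing Nakayama algebras from several families. We use a single family of matrix algebras with entries in $K[s,t]/(s^2,t^2)$ and verify the definition of cluster tilting directly. The proof is short, does not depend on the parities of $n$ and $d$, and also covers the remaining pairs $(n,d)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Iyama's higher Auslander--Reiten theory \cite{IYA} applies to a finite-dimensional algebra $\La$ once an $n$-cluster tilting subcategory of $\m\La$ has been found. Such subcategories are rare, and one would like to know how their existence constrains $\La$. If $\La$ has finite global dimension $d\geq 1$, then $\Ext^d_{\La}(D\La,\La)\neq 0$, and this forces $n\leq d$. Following Vaso \cite{VAS2}, we call an algebra \emph{$(n,d)$-representation-finite} if it has global dimension $d$ and $\m\La$ contains an $n$-cluster tilting subcategory. The problem is to decide for which $n\leq d$ such an algebra exists.

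There are many examples with $d=n$, see \cite{IO,CIM}, and with $d$ a multiple of $n$, see \cite{JAS,JK}. Examples with $n\nmid d$ were given in \cite{VAS1}. The main theorem of \cite[Section 4]{VAS2} gives existence when $n$ is odd, and when $n$ is even and either $d$ is even or $d\geq 2n$. Its proof has three ingredients: the criterion of \cite{VAS1} for representation-directed algebras, separate computations for six families of Nakayama algebras, and a theory of gluing, which is used to raise $d$ by multiples of $n$.

Here we give a proof which needs none of these ingredients and no restriction on the pair $(n,d)$.

\begin{theorem*}[Theorem \ref{thrm:main}]
Over any field and for all integers $1\leq n\leq d$, there is a representation-directed algebra of global dimension $d$ which has an $n$-cluster tilting module.
\end{theorem*}

We have not found the pairs with $n$ even, $d$ odd and $n<d<2n-1$ in the literature. The smallest is $(4,5)$.

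The vertices of our algebra are lattice points in a horizontal strip, arranged in $d+1$ columns. A middle block of consecutive columns carries a grid, and radical square zero arms are attached to its sources and sinks. The only computation is the homology of a tensor product of two complexes with differentials $s$ and $t$, and the width of the strip is chosen so that the unwanted homology falls just outside it. This controls the $n$-Auslander--Reiten translation. Maximality then follows by counting columns.

Several ideas are borrowed. The pattern of a middle block between two arms comes from the Nakayama algebras used for even $d$ in \cite[Section 4]{VAS2}, and attaching an arm is an instance of the gluing studied there. Our middle block is instead a piece of a covering of a zigzag algebra of type $A$ \cite{HK}. The periodic resolutions of the simple modules over these algebras are known \cite{BBK}, and Lemma \ref{lemma:complex} rederives them. When the block has an even number of columns it is a replicated algebra of a bipartite quiver of type $A$, and its own cluster tilting module is a special case of \cite{CIM}. When it has two columns, our whole algebra has radical square zero and falls under the classification in \cite{VAS3}. Lemma \ref{lemma:duality} is a form of Iyama's higher Auslander--Reiten duality \cite{IYA}, and its use in Proposition \ref{prop:rigid} follows the theory of precluster tilting \cite{IS}. We prove what we need from these sources, and assume only textbook facts \cite{ASS}.

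The paper has three parts. The first fixes conventions and works out the case $(4,5)$. The second defines the algebra and a family of complexes. The third deduces the theorem. A short table of notation is given at the end.

\section{Part I: Preliminaries}

\subsection{Conventions}

We fix a field $K$ and integers $1\leq n\leq d$. Algebras and their right modules are finite-dimensional over $K$. We write $D=\Hom_K(-,K)$, and $\om$ denotes the kernel of a projective cover. The Nakayama functor $\nu=D\Hom_\La(-,\La)$ sends projective modules to injective modules, and for $P$ projective there is a natural isomorphism
\begin{equation}\label{eq:nakayama}
\Hom_\La(Y,\nu P)\cong D\Hom_\La(P,Y).
\end{equation}
We use two standard consequences of the minimality of a projective resolution. If $S$ is simple, then $\Ext^i_\La(Y,S)\cong\Hom_\La(\om^iY,S)$. If $Y\neq0$ has finite projective dimension $p$, then $\Ext^p_\La(Y,\La)\neq 0$.

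For a module $M$ put
\begin{align*}
\Morth&=\{Y\in\m\La \mid \Ext^i_\La(M,Y)=0 \text{ for } 0<i<n\},\\
\orthM&=\{Y\in\m\La \mid \Ext^i_\La(Y,M)=0 \text{ for } 0<i<n\}.
\end{align*}
Then $M$ is an \emph{$n$-cluster tilting module}, and $\add(M)$ an \emph{$n$-cluster tilting subcategory}, if $\add(M)=\Morth=\orthM$. Functorial finiteness is automatic for $\add(M)$. An algebra is \emph{representation-directed} if it has no cycle of nonzero nonisomorphisms between indecomposable modules.

\begin{definition}\label{def:pair}
We call $(C,C')$ an \emph{$n$-pair} if there is a complex $P_n\to\cdots\to P_0$ of projective modules which fits into exact sequences
\[P_n\to\cdots\to P_0\to C\to 0 \quad\text{and}\quad 0\to C'\to \nu P_n\to\cdots\to\nu P_0.\]
\end{definition}

\begin{lemma}\label{lemma:duality}
Let $(C,C')$ be an $n$-pair and let $Y$ be a module.
\begin{itemize}
\item[(a)] $\Ext^{n-i}_\La(Y,C')\cong D\Ext^i_\La(C,Y)$ for $0<i<n$.
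\item[(b)] If $\Ext^n_\La(Y,C')\neq0$, then $\Hom_\La(C,Y)\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two sequences begin a projective resolution of $C$ and an injective resolution of $C'$. By (\ref{eq:nakayama}), the complex $\Hom_\La(Y,\nu P_\bullet)$ is dual to $\Hom_\La(P_\bullet,Y)$. Comparing homology at $P_i$ gives (a). Moreover $\Ext^n_\La(Y,C')$ is a subspace of the cokernel of $\Hom_\La(Y,\nu P_1)\to\Hom_\La(Y,\nu P_0)$. This cokernel is $D\Hom_\La(C,Y)$, which gives (b).
\end{proof}

\subsection{A motivating example}

The following example is not needed for the proof, but it shows the whole mechanism.

\begin{example}\label{ex:45}
For $(n,d)=(4,5)$ our algebra $\La$ has the quiver
\[\begin{tikzpicture}[xscale=1.15,yscale=0.65]
\foreach \p/\x/\y in {1/-2/0,2/-2/2,3/-2/4,4/0/0,5/0/2,6/0/4,7/1/1,8/1/3,9/2/0,10/2/2,11/2/4,12/3/1,13/3/3,14/5/1,15/5/3}
  \node (v\p) at (\x,\y) {$\p$};
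\foreach \p/\q in {1/4,2/5,3/6,4/7,5/7,5/8,6/8,7/9,7/10,8/10,8/11,9/12,10/12,10/13,11/13,12/14,13/15}
  \draw[->] (v\p) -- (v\q);
\node at (-3.1,-1.2) {\scriptsize column};
\foreach \x in {-2,0,1,2,3,5}
  \node at (\x,-1.2) {\scriptsize $\x$};
\end{tikzpicture}\]
The three squares commute, and a path of length at least two is zero unless it consists of one ascending and one descending arrow, in either order. The first five syzygies of the simple injective module $I(1)$ are
\[4,\qquad \cs{7}{9},\qquad \cs{10}{12},\qquad 13,\qquad 15,\]
so $\pd I(1)=5$. The translation $\tau_4=\tau\om^3$ sends the nonprojective injective modules $I(1),I(2),I(3),I(7),I(8)$ to the noninjective projective modules $P(11),P(10),P(9),P(15),P(14)$, and $\La\oplus D\La$ is $4$-cluster tilting.

Each of these five translations uses the middle block and only one side of the arms. The resolution of $I(1)$ uses the arms on both sides. This is why $d$ can exceed $n$.
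\end{example}

\section{Part II: The construction}

\subsection{The algebra}

Let $k$ be the remainder of $d$ modulo $n$, and put $\ell=n-k$ and $a=d-n$. Thus
\[\ell\geq 1,\qquad n=\ell+k,\qquad d=a+\ell+k,\qquad a\in\{k,k+n,k+2n,\dots\}.\]
We say that a point $(x,y)\in\ZZ^2$ lies in \emph{column} $x$ and \emph{row} $y$. Set
\begin{align*}
\Sigma&=\{(x,y)\in\ZZ^2\mid 0\leq y\leq \ell+1,\ x\equiv y \bmod 2\},\\
X&=\{-2a,\dots,-4,-2\}\cup\{0,1,\dots,\ell\}\cup\{\ell+2,\ell+4,\dots,\ell+2k\},\\
V&=\{(x,y)\in\Sigma\mid x\in X\}.
\end{align*}
The three parts of $X$ have $a$, $\ell+1$ and $k$ elements. So $V$ has $d+1$ columns, and exactly $n$ of them lie to the right of column $0$.

Grade the commutative ring $R=K[s,t]/(s^2,t^2)$ by $\deg s=(1,-1)$ and $\deg t=(1,1)$, and put $\delta=\deg st=(2,0)$. Let $F(u)$ be the free graded $R$-module on one generator of degree $u\in\ZZ^2$. Multiplication by $r\in R_{u'-u}$ is a graded morphism $F(u')\to F(u)$. In particular we have the morphism
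\begin{equation}\label{eq:st}
st\colon F(u)\longrightarrow F(u-\delta).
\end{equation}
Its image is one-dimensional and lies in degree $u$. Its kernel is $\rad F(u)$, which lies in the degrees $u+(1,\pm1)$ and $u+\delta$.

\begin{definition}\label{def:algebra}
Let $\La$ be the algebra of $V\times V$ matrices whose $(u,v)$ entry belongs to $R_{v-u}$.
\end{definition}

The diagonal matrix units $e_u$ form a complete set of primitive orthogonal idempotents, and $\rad\La$ consists of the matrices with zero diagonal. We write $P(u)$, $I(u)$ and $S(u)$ for the indecomposable projective, injective and simple modules at $u\in V$. A $\La$-module $Y$ is the direct sum of the spaces $Y_u=Ye_u$. For $Y\neq0$, its \emph{first} and \emph{last column} are the smallest and the largest column containing some $u$ with $Y_u\neq 0$. A graded $R$-module $N$ restricts to a $\La$-module $N|_V=\bigoplus_{u\in V}N_u$, and restriction is exact.

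\begin{lemma}\label{lemma:basic}
Let $u\in V$ lie in column $x$.
\begin{itemize}
\item[(a)] $P(u)=F(u)|_V$ and $I(u)\cong F(u-\delta)|_V$. If $T$ is a complex of finitely generated free graded $R$-modules with generators of degrees in $V$, then $\nu(T|_V)\cong T'|_V$, where $T'$ is $T$ with all degrees lowered by $\delta$.
\item[(b)] If $x\notin\{\ell-1,\ell+2k\}$, then $P(u)\cong I(u+\delta)$. If $x\notin\{-2a,1\}$, then $I(u)\cong P(u-\delta)$. If $x=\ell+2k$, then $P(u)$ is simple, and if $x=-2a$, then $I(u)$ is simple.
\item[(c)] If $x<0$ or $\ell\leq x<\ell+2k$, then $P(u)$ has length two and $\om S(u)\cong S(u+\delta)$.
\item[(d)] If $Y$ has first column $x$, then $\om Y$ is concentrated in columns greater than $x$, and each simple submodule of $Y$ in column $x$ is a direct summand. A module concentrated in one column is semisimple.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $e_u\La=\bigoplus_{v\in V} R_{v-u}=F(u)|_V$. Multiplication gives perfect pairings $R_{v-u+\delta}\times R_{u-v}\to R_\delta\cong K$, and these identify $F(u-\delta)|_V$ with $D(\La e_u)=\nu P(u)$. Since $R$ is commutative, the identification respects both the action of $\La$ and the morphisms given by multiplication with elements of $R$.

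(b) and (c) follow from (a) and the definition of $X$. Indeed, $x+2\in X$ unless $x\in\{\ell-1,\ell+2k\}$, and $x-2\in X$ unless $x\in\{-2a,1\}$. In (c) we have $x+1\notin X$ and $x+2\in X$.

(d) The action of $\rad\La$ strictly increases the column. So the radicals of $Y$ and of its projective cover vanish in all columns up to $x$. A simple submodule not contained in $\rad Y$ is a direct summand.
\end{proof}

\subsection{The complexes}

For $v=(x,y)\in\Sigma$ put $v^*=(x+\ell+1,\ell+1-y)$. The map $v\mapsto v^*$ is a bijection from column $x$ of $\Sigma$ to column $x+\ell+1$ of $\Sigma$.

\begin{lemma}\label{lemma:complex}
For each $v=(x,y)\in\Sigma$ there is a complex $T(v)$ of free graded $R$-modules, with differentials $\partial_m\colon T_m\to T_{m-1}$, of the form
\[\cdots\xrightarrow{st}F(v^*+\delta)\xrightarrow{st}\underbrace{F(v^*)}_{T_{\ell+1}}\to T_\ell\to\cdots\to T_1\to\underbrace{F(v)}_{T_0}\xrightarrow{st}F(v-\delta)\xrightarrow{st}\cdots\]
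with the following properties.
\begin{itemize}
\item[(a)] For $0\leq m\leq\ell+1$, the term $T_m$ is nonzero of finite rank, and the degrees of its generators lie in column $x+m$ of $\Sigma$.
\item[(b)] $T(v-\delta)$ is $T(v)$ with all degrees lowered by $\delta$.
\item[(c)] If $x\in\{0,-2\}$, then $T(v)|_V$ is exact at every position $m\leq \ell+1$. If $x\in\{-1,-3\}$, then $T(v)|_V$ is exact at every position $m\geq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the two complexes
\[K[s]/(s^2)\xrightarrow{s}\cdots\xrightarrow{s}K[s]/(s^2)
\quad\text{and}\quad
K[t]/(t^2)\xrightarrow{t}\cdots\xrightarrow{t}K[t]/(t^2),\]
in positions $y,\dots,0$ and $\ell+1-y,\dots,0$ respectively. Let $Q$ be their tensor product over $K$, graded so that $Q_0=F(v)$ and the differentials preserve degrees. Then
\[Q_m=\bigoplus_{\substack{i+j=m\\ 0\leq i\leq y,\ 0\leq j\leq \ell+1-y}}F(x+m,\;y-i+j),\]
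and in particular $Q_{\ell+1}=F(v^*)$. Define $T(v)$ by extending $Q$ in both directions with the maps $st$. This is a complex, because $st$ annihilates $s$ and $t$. Properties (a) and (b) are clear from the formula.

The homology of the first factor has a basis consisting of $1$ in position $0$ and $s$ in the highest position, and similarly for the second factor. By the K\"unneth formula, the homology of $Q$ has the basis
\[1\otimes 1,\qquad s\otimes t,\qquad s\otimes 1,\qquad 1\otimes t.\]
The first two classes are the generator of $Q_0$ and the socle of $Q_{\ell+1}$. They disappear in $T(v)$, since $\partial_0$ does not annihilate the first, and the second spans the image of $\partial_{\ell+2}$. The last two classes lie in rows $-1$ and $\ell+2$, outside $\Sigma$. Hence $T(v)|_V$ is exact at all positions $0\leq m\leq \ell+1$.

At any other position $T_m=F(u)$ for some $u$, and both adjacent differentials are $st$. The homology is then $\rad F(u)/\soc F(u)$, which lies in the column directly after that of $u$. For $x\in\{0,-2\}$ and $m<0$ this column is negative and odd. For $x\in\{-1,-3\}$ and $m>\ell+1$ it is one of $\ell+1,\ell+3,\dots$. None of these columns belongs to $X$, so (c) holds.
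\end{proof}

\section{Part III: \texorpdfstring{$(n,d)$}{(n,d)}-representation-finite algebras}

\subsection{The cluster tilting module}\label{subsec:ct}

Let $\cS$ be the set of simple modules $S(v-j\delta)$, where $v\in\Sigma$ lies in column $0$ and $j\in\{k,k+n,\dots,a\}$. Put
\[M=\La\oplus D\La\oplus\bigoplus_{S\in\cS}S.\]

\begin{lemma}\label{lemma:pairs}
The following are $n$-pairs:
\begin{itemize}
\item[(a)] $\big(S(v-j\delta),\,S(v-(j-n)\delta)\big)$, for $v\in\Sigma$ in column $0$ and $j\in\{k,k+n,\dots,a\}$ with $j\neq k$;
\item[(b)] $\big(S(v-k\delta),\,P(v^*-\delta)\big)$, for $v\in\Sigma$ in column $0$;
\item[(c)] $\big(I(v+\delta),\,S(v^*+k\delta)\big)$, for $v\in\Sigma$ in column $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=-j$ in (a), $m=-k$ in (b) and $m=1$ in (c). Then $m+n$ is at most $0$ in (a), equals $\ell$ in (b), and equals $\ell+1+k$ in (c). In each case the terms of $T(v)$ in positions $m,\dots,m+n$ are generated in degrees belonging to $V$. So this segment of $T(v)|_V$ consists of projective modules. By Lemmas \ref{lemma:basic}(a) and \ref{lemma:complex}(b), the functor $\nu$ sends it to the same segment of $T(v-\delta)|_V$. Both complexes are exact at the positions $m,\dots,m+n$ by Lemma \ref{lemma:complex}(c). We therefore get an $n$-pair $(C,C')$, where
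\[C=\im\partial_m \ \text{ in } T(v)|_V,\qquad C'=\ker\partial_{m+n}\ \text{ in } T(v-\delta)|_V.\]
We identify these modules using the description of (\ref{eq:st}).

In (a) and (b) we have $\partial_m=st$, so $C=S(v+m\delta)$. In (a), the module $C'$ is the restriction of $\rad F(u-\delta)$, where $u=v-(j-n)\delta$. This is $S(u)$, since the column directly before that of $u$ is negative and odd.

In (b), the image of $\partial_{\ell+2}$ in $T(v-\delta)$ lies in degree $v^*$, which is in column $\ell+1\notin X$. So $\partial_{\ell+2}$ vanishes on $V$. Exactness at $\ell$ and $\ell+1$ gives $C'\cong F(v^*-\delta)|_V=P(v^*-\delta)$.

In (c), the image of $\partial_0$ in $T(v)$ lies in degree $v\notin V$. Exactness at $0$ gives $C=F(v)|_V\cong I(v+\delta)$. Finally, $C'$ is the image of $\partial_{n+2}=st$ on $F(v^*+k\delta)|_V$, which is $S(v^*+k\delta)$.
\end{proof}

\begin{proposition}\label{prop:rigid}
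We have $\add(M)\subseteq\Morth=\orthM$.
\end{proposition}

\begin{proof}
The first entries $C$ in Lemma \ref{lemma:pairs} are the modules in $\cS$ and the $I(u)$ with $u$ in column $1$. The second entries $C'$ are the modules in $\cS$ outside column $-2a$ and the $P(u)$ with $u$ in column $\ell-1$ or $\ell+2k$. All of them are summands of $M$. By Lemma \ref{lemma:basic}(b), the first entries include every nonprojective indecomposable summand of $M$, and the second entries include every noninjective one. Hence $\Morth=\orthM$ by Lemma \ref{lemma:duality}(a). Call this category $\cO$.

Projective modules lie in $\orthM$ and injective modules lie in $\Morth$, so both lie in $\cO$. If $(C,C')$ is an $n$-pair with $C\in\cO$, then
\[\Ext^{n-i}_\La(M,C')\cong D\Ext^i_\La(C,M)=0\quad\text{for } 0<i<n,\]
so $C'\in\cO$. Starting from the injective modules $S(v-a\delta)$ and applying Lemma \ref{lemma:pairs}(a) repeatedly, we obtain $\cS\subseteq\cO$.
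\end{proof}

\begin{proposition}\label{prop:maximal}
The module $M$ is $n$-cluster tilting.
\end{proposition}

\begin{proof}
Let $Y\in\Morth=\orthM$ be indecomposable, and neither projective nor injective. By Proposition \ref{prop:rigid} it is enough to prove that $Y\in\cS$. Let $x$ be the first column of $Y$.

By Lemma \ref{lemma:basic}(d), each application of $\om$ increases the first column, so $p=\pd Y$ is finite. Since $p>0$ and $\Ext^p_\La(Y,\La)\neq0$, we have $p\geq n$, that is $\om^nY\neq0$. There are exactly $n$ columns of $V$ to the right of column $0$. Hence $x\leq 0$, and if $x=0$, then $\om^nY$ is concentrated in column $\ell+2k$.

We claim that there is a nonzero morphism $f\colon I(w)\to Y$ such that $I(w)/\soc I(w)$ is concentrated in column $x$. If $x<0$, choose $u$ in column $x$ with $Y_u\neq0$. By Lemma \ref{lemma:basic}(b) and (c), any nonzero morphism $I(u+\delta)\cong P(u)\to Y$ will do. If $x=0$, then $\om^nY$ is semisimple, so $\Ext^n_\La(Y,S(z))\neq0$ for some $z$ in column $\ell+2k$. Lemmas \ref{lemma:pairs}(c) and \ref{lemma:duality}(b) give a nonzero morphism $I(w)\to Y$ with $w$ in column $1$. Since $-1\notin X$, the quotient $I(w)/\soc I(w)$ is concentrated in column $0$. This proves the claim.

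The morphism $f$ is not a monomorphism, as otherwise it would split and $Y$ would be injective. So $f$ annihilates the simple socle of $I(w)$, and $\im f$ is a nonzero submodule of $Y$ concentrated in column $x$. By Lemma \ref{lemma:basic}(d), $Y\cong S(u)$ for some $u$ in column $x$.

Write $x=-2j$ with $0\leq j\leq a$, and let $i$ be the remainder of $a-j$ modulo $n$. Then $S(u-i\delta)\in\cS$, and $\om^iS(u-i\delta)\cong Y$ by Lemma \ref{lemma:basic}(c). Thus $\Ext^i_\La(M,Y)\neq 0$. Since $0\leq i<n$ and $Y\in\Morth$, we conclude that $i=0$ and $Y\in\cS$.
\end{proof}

\subsection{Global dimension and directedness}

\begin{proposition}\label{prop:gldim}
We have $\gldim\La=d$.
\end{proposition}

\begin{proof}
Since $V$ has $d+1$ columns, Lemma \ref{lemma:basic}(d) gives $\gldim\La\leq d$.

Take $v\in\Sigma$ in column $0$ and consider $T(v)|_V$. For $-a\leq m\leq \ell$, the term $T_m|_V$ is a nonzero projective module generated in a single column. The submodule $\ker\partial_m=\im\partial_{m+1}$ lies in later columns, and hence in the radical. So $T_m|_V\to\im\partial_m$ is a projective cover. As $\im\partial_{-a}=S(v-a\delta)$, we obtain
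\[\om^{a+\ell}S(v-a\delta)\cong\im\partial_\ell\neq0.\]
This module is a quotient of $T_\ell|_V$ and a submodule of $T_{\ell-1}|_V$, so it lies in columns $\ell$ and $\ell+1$. Since $\ell+1\notin X$, it is a direct sum of simple modules in column $\ell$. Each of these has nonzero $k$-th syzygy by Lemma \ref{lemma:basic}(c). Therefore $\pd S(v-a\delta)\geq a+\ell+k=d$.
\end{proof}

The existence of $(n,d)$-representation-finite algebras is now proved. The examples in \cite{VAS2} are in addition representation-directed, and we check that ours are too.

\begin{proposition}\label{prop:directed}
The algebra $\La$ is representation-directed.
\end{proposition}

\begin{proof}
Let $Y$ be indecomposable. Suppose that $st\in e_u\La e_{u+\delta}$ acts nontrivially on $Y$ for some $u$. Then $P(u)\cong I(u+\delta)$ embeds in $Y$, and so $Y\cong P(u)$.

Otherwise $\rad^2Y=0$, and $\rad\La$ maps each column $x$ of $Y$ into column $x+1$. Choose a complement of $(\rad Y)_u$ in every $Y_u$. The complements in column $x$, together with the part of $\rad Y$ in column $x+1$, form a submodule, and $Y$ is the direct sum of these submodules. So $Y$ is either simple or supported on two consecutive columns $x,x+1\in X$. Two such columns define the path algebra of a quiver of type $A_{\ell+2}$.

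In all cases $Y$ is generated by its first column, and its socle lies in its last column. Hence, if $Y\to Y'$ is a nonzero morphism between indecomposable modules, neither the first nor the last column of $Y'$ exceeds the corresponding column of $Y$. Along a cycle of nonzero nonisomorphisms both are therefore constant. Such a cycle consists of simple modules, or of modules $P(u)$ with $u$ in one column, or of modules over one path algebra of type $A$. In the first two cases all nonzero morphisms are isomorphisms. The third case is impossible because path algebras of Dynkin quivers are representation-directed \cite[Chapters VII and IX]{ASS}.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thrm:main}
Let $K$ be a field and let $1\leq n\leq d$. The algebra $\La$ of Definition \ref{def:algebra} is representation-directed, has global dimension $d$, and has the $n$-cluster tilting module $M$. In particular, an $(n,d)$-representation-finite algebra exists for all $1\leq n\leq d$.
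\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:maximal}, \ref{prop:gldim} and \ref{prop:directed}.
\end{proof}

\begin{remark}
If $d<2n$, then $a=k$ and the modules in $\cS$ are injective, so $\La\oplus D\La$ is already $n$-cluster tilting. Unlike the algebras used for the main theorem of \cite{VAS2}, our algebras are not Nakayama algebras. We do not determine which pairs $(n,d)$ can be realized within that smaller class.
\end{remark}

\section{Summary of notation}

\begin{center}
\begin{tabular}{|c|p{9.3cm}|}
\hline
Symbol & Meaning\\ \hline\hline
$k,\ \ell,\ a$ & The remainder of $d$ modulo $n$, and the numbers $n-k$, $d-n$.\\ \hline
$\Sigma,\ X,\ V$ & The strip, the chosen columns, and the vertices of $\La$.\\ \hline
$R,\ \delta$ & The graded ring $K[s,t]/(s^2,t^2)$ and the degree $(2,0)$ of $st$.\\ \hline
$F(u)$ & The free graded $R$-module on a generator of degree $u$.\\ \hline
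$N|_V$ & The $\La$-module obtained from a graded $R$-module $N$.\\ \hline
$v^*$ & The point $(x+\ell+1,\ell+1-y)$, where $v=(x,y)$.\\ \hline
$T(v)$ & The complex of Lemma \ref{lemma:complex}.\\ \hline
$\cS,\ M$ & The simple modules and the $n$-cluster tilting module defined in Section \ref{subsec:ct}.\\ \hline
\end{tabular}
\end{center}

\end{document}
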